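\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,fullpage}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\theoremstyle{definition}
\newtheorem{vide}[prop]{}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{prop}

\newcommand{\V}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hn}{\mathsf{H}}
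\newcommand{\Cn}{\mathsf{C}}
\newcommand{\LH}{\mathbf{LH}}
\newcommand{\Ban}{\mathbf{Ban}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathbb{R}\mathrm{Hom}}
\newcommand{\coker}{\mathrm{coker}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\Dqc}{D_{\mathrm{qc}}}
\newcommand{\Dcoh}{D_{\mathrm{coh}}}
\newcommand{\RG}{\mathbb{R}\underline{\Gamma}^{\dagger}}
\newcommand{\ot}{\otimes^{\dagger}}
\newcommand{\hdag}{{}^{\dagger}}

\begin{document}
\title{Stability of overholonomicity under tensor product\\ with an arbitrary second factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a smooth formal scheme over a complete discrete valuation ring of mixed characteristic with perfect residue field. We prove that tensoring with an overholonomic $F$-complex preserves the overcoherence, and the overholonomicity, of any complex of arithmetic $\D$-modules. No Frobenius structure is required on the second factor. More generally, the first factor may be any potentially unipotent complex. Conversely, a complex with proper support which has this property after every base change is potentially unipotent. In particular, the tensor product of two overholonomic complexes need not be overholonomic.
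\end{abstract}

\tableofcontents

\section*{Introduction}

Let $\V$ be a complete discrete valuation ring whose fraction field $K$ has characteristic zero and whose residue field $k$ is perfect of characteristic $p>0$. In Berthelot's theory of arithmetic $\D$-modules \cite{Ber02}, overcoherence and overholonomicity \cite{Car04,Car09} are finiteness conditions defined without reference to Frobenius. They are preserved by extraordinary inverse images, local cohomology and proper direct images. The tensor product is harder. Caro proved in \cite{Car15} that it preserves d\'evissability in overconvergent isocrystals. With Kedlaya's semistable reduction theorem \cite{Ked11} and the theorem of Caro and Tsuzuki \cite{CT12}, this shows that $\E\ot\G$ is overholonomic when $\E$ and $\G$ are overholonomic and \emph{both} have a Frobenius structure \cite[4.2.2, 4.2.4]{Car15}.

The closest later work is \cite{Car18}. It constructs categories of overholonomic complexes without Frobenius structure which contain the potentially unipotent isocrystals and are stable under the six operations. Both factors of a tensor product must still belong to such a subcategory, and the stability of overholonomicity itself is recorded there as an open question. The recent papers \cite{Car26,Liu26} extend the theory in another direction, to Laurent series fields.

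In this paper we remove every additional hypothesis on one factor, and we determine what must be asked of the other. A complex is \emph{potentially unipotent} if it is d\'evissable in isocrystals which, after an alteration, extend to log-isocrystals with nilpotent residues (see \ref{def-pu}). Every overholonomic $F$-complex is potentially unipotent.

\begin{theoA}[see \ref{main}]
Let $\PP$ be a smooth formal $\V$-scheme and let $\E$ be a potentially unipotent complex on $\PP$. If $\G$ is overcoherent (resp.\ $n$-overholonomic, resp.\ overholonomic), then so is $\E\ot\G$.
\end{theoA}

\begin{theoB}[see \ref{converse}]
Let $\E$ be a quasi-coherent complex on $\PP$ with proper support. The functor $\E\ot-$ preserves overcoherence (resp.\ overholonomicity) over every base change of $\V$ if and only if $\E$ is potentially unipotent.
\end{theoB}

On the way we answer the question of \cite{Car18} negatively: there are two overholonomic modules on the projective line whose tensor product is not coherent (see \ref{counter}). Theorem~A needs no properness. We do not prove the converse for non-proper supports, where we only obtain a statement along curves (see \ref{final-remark}).

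The paper is organized as follows. The first section recalls the finiteness classes and proves a criterion for finite presentation. The second treats the product of a log-isocrystal $L$ on affine space with a coherent complex. The method of \cite{Car15} cuts both factors into isocrystals, whereas we leave the second factor untouched. We show instead that the bimodule representing $L\otimes-$ is built, by finitely many exact sequences, from bimodules on which all differential operators act, and not only the logarithmic ones. This gives the coherence of the product and also describes its dual. The third section contains the estimates on $p$-adic exponents needed for the converse. The last section proves the two theorems.

\bigskip
\noindent\textbf{Notation and conventions.}
Formal schemes are smooth, separated and quasi-compact over $\V$. Their special fibres are denoted by the corresponding roman letters. A \emph{base change} is an extension $\V\to\V'$ of complete discrete valuation rings with perfect residue fields. We normalize $|p|=p^{-1}$ and $v(p)=1$. Radii belong to $p^{\Q}$, and $|m|_\infty$ is the usual absolute value of an integer $m$. Divisors may be empty.

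\section{Notation, definitions and reminders}

\subsection{Overcoherence and overholonomicity}

\begin{vide}\label{formal}
We write $\Dqc(\PP)$ and $\Dcoh(\PP)$ for Berthelot's categories $\underrightarrow{LD}^{\mathrm b}_{\Q,\mathrm{qc}}(\widehat\D^{(\bullet)}_\PP)$ and $\underrightarrow{LD}^{\mathrm b}_{\Q,\mathrm{coh}}(\widehat\D^{(\bullet)}_\PP)$. We write $\ot$ for the derived tensor product on $\Dqc(\PP)$ \cite[2.1.2]{Car15}. For a morphism $f$ and a subvariety $Y$ there are isomorphisms, up to shifts which will play no role,
\begin{equation}\label{formulas}
f^!(\E\ot\G)\cong f^!\E\ot f^!\G,\qquad
f_+(\E'\ot f^!\G)\cong f_+\E'\ot\G,\qquad
\RG_Y(\E\ot\G)\cong\RG_Y\E\ot\G.
\end{equation}
See \cite[2.1.9]{Car15} and \cite[2.1.4 and \S2.2]{Car04}.

The functor $\varinjlim$ identifies $\Dcoh(\PP)$ with $D^{\mathrm b}_{\mathrm{coh}}(\D^\dagger_{\PP,\Q})$. We shall use the following criterion (\cite[\S3.5]{Car16a}, recalled in \cite[1.2.3]{Car15}). Let $T$ be a divisor. If a complex is coherent over $\widehat\D^{(\bullet)}_\PP(T)$ and its limit is coherent over $\D^\dagger_{\PP,\Q}$, then it belongs to $\Dcoh(\PP)$.
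\end{vide}

\begin{defi}
Put $\Hn_{-1}=\Dcoh$. For $n\geq0$, let $\Cn_n$ be the class of coherent complexes whose dual belongs to $\Hn_{n-1}$; thus $\Cn_0=\Dcoh$. Let $\Hn_n(\PP)$ consist of the $\G\in\Hn_{n-1}(\PP)$ such that $(\hdag T)f^!\G\in\Cn_n(\PP')$ for every smooth $f\colon\PP'\to\PP$ and every divisor $T$ of $P'$. The objects of $\Hn_0$, of $\Hn_n$ and of $\bigcap_n\Hn_n$ are called \emph{overcoherent}, \emph{$n$-overholonomic} and \emph{overholonomic} respectively.
\end{defi}

\begin{vide}\label{stab}
Let $n\geq 0$. The classes $\Hn_n$ and $\Cn_n$ are triangulated and closed under direct summands in $\Dqc$, and membership in them is Zariski local. The class $\Hn_n$ contains $\OO_\PP$ and is stable under $\RG_Y$, under all $f^!$, and under $f_+$ for projective $f$. See \cite[\S3]{Car09}, \cite[\S5.4]{Car16a} and \cite[\S1]{Car18}. By relative duality \cite{Vir04}, the class $\Cn_n$ is stable under $f_+$ for projective $f$. It is also stable under $f^!$ for \'etale $f$.
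\end{vide}

\subsection{Potentially unipotent complexes}

\begin{vide}\label{isoc}
As in \cite{Car15}, a frame $(\PP,T,X,Y)$ consists of a divisor $T$ and a closed subvariety $X$ of $P$, with $Y=X\setminus T$. Suppose that $Y$ is smooth. An overconvergent isocrystal $E$ on $(Y,X)$ then defines an object $\spe_+E$ of $\Dqc(\PP)$. Up to shifts, $\spe_+$ commutes with inverse images and tensor products \cite[1.4.5, 3.2.3]{Car15}.

A complex $\E$ is \emph{d\'evissable} if $P$ has a finite stratification by such smooth varieties $Y$, for which $\RG_Y\E$ is coherent over $\widehat\D^{(\bullet)}_\PP(T)$ with cohomology of the form $\spe_+E$ \cite[4.1.6]{Car15}. We call these isocrystals the \emph{constituents} of $\E$. A complex which is overcoherent after every base change is d\'evissable (\cite[6.2.3]{Car11}, \cite{Car16b}).
\end{vide}

\begin{defi}\label{def-pu}
Suppose that $X$ is smooth and that $X\setminus Y$ is a strict normal crossing divisor. An isocrystal on $(Y,X)$ is \emph{log-extendable} if it comes from a locally free convergent log-isocrystal on $X$ with nilpotent residues. By \cite[6.4.5]{Ked07}, this is equivalent to having unipotent monodromy along the components of $X\setminus Y$.

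In general, suppose that $Y$ is smooth, connected and dense in $X$. An isocrystal $E$ on $(Y,X)$ is \emph{potentially unipotent} if there is a projective alteration $a\colon\widetilde X\to X$ such that $\widetilde X$ is smooth, $a^{-1}(X\setminus Y)$ is a strict normal crossing divisor, and $a^*E$ is log-extendable.

A complex is \emph{potentially unipotent} if it has a d\'evissage, with connected strata, whose constituents are potentially unipotent.
\end{defi}

\begin{vide}\label{pu-stab}
This notion comes from \cite{Car18}, where the alterations are generically \'etale. Dropping that requirement can only enlarge the class. An overholonomic $F$-complex is d\'evissable in $F$-isocrystals \cite[1.4.8]{Car15}, so it is potentially unipotent by \cite[2.4.4]{Ked11}.

Potential unipotence of isocrystals is preserved by any inverse image $(Y',X')\to(Y,X)$. Indeed, choose a closed subvariety of $X'\times_X\widetilde X$ which is an alteration of $X'$, apply de Jong's theorem \cite{dJ96} to it, and pull back the log-isocrystal. It follows that potentially unipotent complexes are stable under $\RG_Y$ and under $f^!$ for smooth $f$. They are also stable under base change.
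\end{vide}

\subsection{Unions of Banach spaces and a finiteness criterion}

\begin{vide}
Let $\Ban$ be the category of $K$-Banach spaces of countable type. Every object is isomorphic to some $K^n$ or to $c_0$. The category has kernels, and its surjections split. Let $\LH$ be the category of $K$-linear functors from $\Ban^{\mathrm{op}}$ to vector spaces. It is a concrete form of the left heart of Schneiders \cite{Sch99}.

The category $\LH$ is a Grothendieck abelian category, in which the objects of $\Ban$ are compact projective generators. The completed tensor product extends to a symmetric monoidal structure $\otimes$ on $\LH$ which commutes with colimits. The functor $N\mapsto N(K)$ is exact and commutes with colimits.

By an \emph{LB-space} we mean a union $W=\bigcup_nW_n$ of a sequence of objects of $\Ban$ with continuous inclusions. We call the $W_n$ its \emph{steps}, and we regard $W$ as their colimit in $\LH$. A morphism of LB-spaces is a linear map sending each step continuously into some step. Kernels and tensor products of LB-spaces are computed step by step, and are LB-spaces. If $A$ is an algebra in $\LH$, we write $\Mod(A)$ for its category of left modules in $\LH$. The modules $A\otimes V$, with $V\in\Ban$, are compact projective generators of $\Mod(A)$.
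\end{vide}

\begin{lemm}\label{LB}
\begin{enumerate}
\item A sequence of LB-spaces is exact in $\LH$ if and only if it is exact as a sequence of vector spaces.
\item LB-spaces, and direct sums of LB-spaces, are flat for $\otimes$.
\end{enumerate}
\end{lemm}

\begin{proof}
For the first assertion, it suffices to show that a surjection $W'\to W$ is an epimorphism. A step $W_n$ is the union of the images of the Banach spaces $W'_j\times_WW_n$. By Baire's theorem and the open mapping theorem, one of these maps is onto, and it then splits. Hence $W_n\to W$ lifts to $W'$.

A finitely presented object of $\LH$ has a projective resolution $0\to V_2\to V_1\to V_0$ in $\Ban$, with $V_2=\ker(V_1\to V_0)$. For $V\in\Ban$ the functor $V\widehat\otimes-$ preserves kernels. So $V\otimes-$ is exact on the abelian category of finitely presented objects, and therefore on its ind-completion $\LH$. Flatness passes to direct sums and filtered colimits.
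\end{proof}

The next proof is the compact operator argument of Schwartz and Kiehl \cite{Kie67}. The idea of combining it with categorical compactness comes from Clausen and Scholze \cite{CS22}.

\begin{lemm}\label{finite}
Let $A=\bigcup_mA^{(m)}$ be an LB-algebra whose steps are left noetherian Banach algebras. Let $N$ be the cokernel in $\Mod(A)$ of a morphism $A\otimes W'\to A\otimes W$, where $W'$ and $W$ are LB-spaces and the inclusions $W_n\to W_{n+1}$ are compact operators. If $\Hom_A(N,-)$ commutes with colimits of sequences, then $N$ is the cokernel of a morphism $A^b\to A^c$.
\end{lemm}

\begin{proof}
After renumbering the steps of $W$, the module $N$ is the colimit of the modules $N_n=\coker(A\otimes W'_n\to A\otimes W_n)$. By hypothesis some $N_n\to N$ has a section, so $N$ is the cokernel of an endomorphism of $N_n$. Hence
\[N=\coker(d\colon A\otimes V_1\to A\otimes V_0),\qquad V_0=W_n,\quad V_1\in\Ban.\]
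Lift $W_{n+1}\to N$ to $A\otimes V_0$ and restrict the lift to $W_n$. This gives a compact map $u$ from $V_0$ to a step of $A\otimes V_0$. The maps $u$ and $y\mapsto1\otimes y$ agree in $N$, so their difference lifts to a map $h\colon V_0\to A\otimes V_1$.

For large $m$, the maps $d,u,h$ induce continuous $A^{(m)}$-linear maps between the modules $F_i=A^{(m)}\widehat\otimes V_i$, and $1-u=dh$. Write $u=u_0+u_1$, where $u_0$ has finitely generated image and $\|u_1\|<1$. Then $dh+u_0=1-u_1$ is invertible. So there is a map $g\colon(A^{(m)})^c\to F_0$ such that $(d,g)$ is surjective.

By \ref{LB}, the cokernel of $d\colon F_1\to F_0$ in $\LH$ is that of $\ker(d,g)\to(A^{(m)})^c$. The set-theoretic image of this last map is a submodule, hence the image of some $(A^{(m)})^b$. Two maps in $\Ban$ with the same set-theoretic image have the same image in $\LH$, because their fibre product surjects onto both sources. Thus $F_1\to F_0$ and $(A^{(m)})^b\to(A^{(m)})^c$ have the same cokernel. We conclude by extending scalars to $A$.
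\end{proof}

\section{Tensor product with a log-isocrystal on affine space}

In this section $\X=\widehat{\mathbb A}^d_\V$, with coordinates $t_1,\dots,t_d$, and $I=\{1,\dots,r\}$ with $r\leq d$. For $J\subset I$, let $Z_J$ be the divisor $\prod_{i\in J}t_i=0$ of $X$. We put $Z=Z_I$ and $\theta_i=t_i\partial_i$.

\subsection{Rings of operators}

\begin{vide}
Put $O_J=\Gamma(\X,\OO_\X(\hdag Z_J)_\Q)$ and $B_J=\Gamma(\X,\D^\dagger_\X(\hdag Z_J)_\Q)$. The steps of $O_J$ are the affinoid algebras of the domains $\{|t_i|\geq\lambda\text{ for }i\in J\}$, with $\lambda<1$. We abbreviate
\[O=O_\emptyset,\qquad A=B_\emptyset,\qquad B=B_I.\]
The algebra $A$ is the union of the noetherian Banach algebras $\Gamma(\X,\widehat\D^{(m)}_{\X,\Q})$.

For $S\subset I$ and $\nu\in\mathbb N^d$, put $D^S_\nu=(\prod_{i\in S}t_i^{\nu_i})\,\partial^{[\nu]}$. Recall that $t_i^s\partial_i^{[s]}=\binom{\theta_i}{s}$. Let $\Delta$ (resp.\ $\Delta^\#$) be the LB-space of series $\sum c_\nu\partial^{[\nu]}$ (resp.\ $\sum c_\nu D^I_\nu$) with $c_\nu\in K$ and $|c_\nu|\eta^{-|\nu|}\to0$ for some $\eta<1$. Let $A^\#\subset A$ be the algebra of logarithmic operators $\sum a_\nu D_\nu^I$, where the $a_\nu\in O$ satisfy the same growth condition. Multiplication gives isomorphisms
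\begin{equation}\label{PBW}
O_J\otimes\Delta\cong B_J\cong\Delta\otimes O_J,\qquad
O\otimes\Delta^\#\cong A^\#\cong\Delta^\#\otimes O,\qquad
O_I\otimes\Delta^\#\cong B\cong\Delta^\#\otimes O_I .
\end{equation}
With the coefficients on the left, the first is the usual description in coordinates \cite[\S\S2.4, 4.2]{Ber96} and the second is the definition. The third holds because $t_i^{-s}$ has norm $\lambda^{-s}$ on $\{|t_i|\geq\lambda\}$, and we may take $\lambda>\eta$. To move the coefficients to the right, use the transposition of operators. It preserves $\Delta$. It also preserves $\Delta^\#$, since it sends $\binom{\theta_i}{s}$ to $\binom{-\theta_i-1}{s}$, which is an integral combination of the $\binom{\theta_i}{s'}$ with $s'\leq s$.
\end{vide}

\begin{lemm}\label{restriction}
Let $M$ be a bounded complex of finitely generated projective $B$-modules, and let $R$ be a complex in $\Mod(A)$. Then $\RHom_A(M,R)\to\RHom_{A^\#}(M,R)$ is an isomorphism.
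\end{lemm}

\begin{proof}
By adjunction, it suffices to show that $A\otimes^{\mathbb L}_{A^\#}B\to B$ is an isomorphism. Let $F_\bullet$ be a projective resolution of $O_I$ in $\Mod(O)$. By \eqref{PBW} and \ref{LB}, the complex $A^\#\otimes_OF_\bullet=\Delta^\#\otimes F_\bullet$ is a projective resolution of $B$ in $\Mod(A^\#)$. Its extension to $A$ is $\Delta\otimes F_\bullet$, which resolves $\Delta\otimes O_I=B$.
\end{proof}

\subsection{D\'evissage of log-isocrystals}

\begin{vide}
For $S\subset I$, let $\Log(S)$ be the category of finite projective $O$-modules $L$ with an integrable connection such that:
\begin{itemize}
\item the connection has logarithmic poles along $Z_S$, with nilpotent residues;
\item the operator norms satisfy $\|D^S_\nu\|_L\,\eta^{|\nu|}\to0$ for every $\eta<1$.
\end{itemize}
These are the convergent log-isocrystals on $(X,Z_S)$ with nilpotent residues (\cite[\S6.4]{Ked07}, \cite[\S1.1]{CT12}). They are stable under duals and tensor products, and $\Log(S)\subset\Log(S')$ when $S\subset S'$. For $L\in\Log(J)$, we denote by $L(\hdag Z_J)\in\Dqc(\X)$ the object attached to the induced isocrystal on $(X\setminus Z_J,X)$.

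Fix $L\in\Log(S)$ and $i\in S$. Let $\overline O$ be the Tate algebra in the variables other than $t_i$. Put $\overline L=L/t_iL$, and let $\mathsf N$ be the residue on $\overline L$. Put $\widetilde L=O\otimes_{\overline O}\overline L$, where $\theta_i$ acts by $\theta_i\otimes1+1\otimes\mathsf N$ and the other derivations act by the Leibniz rule. Then $\widetilde L\in\Log(S)$.

Kernels and cokernels of horizontal maps between log-connections with nilpotent residues are locally free \cite[\S3.2]{Ked07}. So the submodules $O\otimes_{\overline O}\mathsf N^a\overline L$ form a finite filtration of $\widetilde L$ in $\Log(S)$. Its graded pieces are constant in the direction of $t_i$, and therefore belong to $\Log(S\setminus\{i\})$.

Let $\mathcal S\supset O$ be the ring of series $\sum_{s\geq0}a_st_i^s$, with $a_s\in\overline O$, which converge for $|t_i|<1$. The next lemma is a classical transfer argument. We follow \cite[\S3.6]{Ked07}.
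\end{vide}

\begin{lemm}\label{tube}
There is a horizontal isomorphism $\varphi\colon\mathcal S\otimes_O\widetilde L\to\mathcal S\otimes_OL$.
\end{lemm}

\begin{proof}
Write $t=t_i$ and $\theta=\theta_i$, and choose $e$ with $\mathsf N^e=0$. Then $(\theta-j)^e$ kills $t^jL/t^{j+1}L$. Hence the kernel $L_0$ of $\theta^e$ on the $t$-adic completion of $L$ maps isomorphically to $\overline L$. This kernel is an $\overline O$-module stable under the other derivations.

Let $Q_s$ be the polynomial of degree less than $e$ such that
\[P_s(x):=Q_s(x)\prod_{j=1}^s(1-x/j)^e\equiv1\pmod{x^e}.\]
The coefficients of $Q_s$ have absolute value at most $s^e$. Also $\prod_{j=1}^s(1-x/j)=\sum_{j=0}^s(-1)^j\binom xj$. So $\|P_s(\theta)\|_L\,\eta^s\to0$ for every $\eta<1$.

Let $y\in L$, and let $y_0\in L_0$ have the same image in $\overline L$. Then $y_0\equiv P_s(\theta)y\pmod{t^{s+1}}$. Embed $L$ as a direct summand of a free module and compare the coefficients of $t^s$. This gives $y_0\in\mathcal S\otimes_OL$, so the inclusion of $L_0$ defines a horizontal map $\varphi$.

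The same construction applies to $L^\vee$. The pairing of $L_0$ with $(L^\vee)_0$ takes values killed by a power of $\theta$, hence values in $\overline O$. The transpose of the map constructed for $L^\vee$ is therefore a left inverse of $\varphi$. Both modules are projective of the same rank, so $\varphi$ is an isomorphism.
\end{proof}

\begin{vide}\label{bimod}
For $L\in\Log(I)$ and $J\subset I$, put $W(L,J)=L\otimes_OB_J$. It is an $(A^\#,A)$-bimodule in $\LH$. The algebra $A$ acts by right multiplication, and $A^\#$ acts by
\[D^I_\nu(y\otimes b)=\sum_{\nu'+\nu''=\nu}D^I_{\nu'}y\otimes D^I_{\nu''}b .\]
The growth condition on $L$ makes this action continuous on steps.

We call $W(L,J)$ \emph{non-logarithmic} if $L\in\Log(J)$. In this case the same formula for the $D^J_\nu$ extends the left action to $B_J$, and in particular to $A$. We then have the transposition isomorphism of $B_J$-bimodules (compare \cite[1.3.1]{Ber00})
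\begin{equation}\label{transp}
B_J\otimes_OL\cong L\otimes_OB_J,\qquad b\otimes y\mapsto b\,(y\otimes1).
\end{equation}
Its inverse sends $y\otimes\partial^{[\nu]}$ to $\sum_{\nu'\leq\nu}(-1)^{|\nu'|}\partial^{[\nu-\nu']}\otimes\partial^{[\nu']}y$.

In the same way $L\otimes_OA^\#$ is an $A^\#$-bimodule, finitely generated and projective on the right. It defines an exact functor $L\otimes_O-$ on $\Mod(A^\#)$. The horizontal maps $O\to L^\vee\otimes L$ and $L\otimes L^\vee\to O$ make this functor left adjoint to the exact functor $L^\vee\otimes_O-$.
\end{vide}

\begin{prop}\label{devissage}
Let $\mathcal W$ be a class of $(A^\#,A)$-bimodules in $\LH$, closed under isomorphism. Assume that if two terms of a short exact sequence lie in $\mathcal W$, then so does the third. If $\mathcal W$ contains the non-logarithmic $W(L,J)$, then it contains all the $W(L,J)$.
\end{prop}

\begin{proof}
Let $L\in\Log(S)$. We use induction on the cardinality of $S\setminus J$. If this set is empty, then $W(L,J)$ is non-logarithmic. Otherwise choose $i\in S\setminus J$, and put $J'=J\cup\{i\}$ and
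\[Q=B_{J'}/B_J=(O_{J'}/O_J)\otimes\Delta.\]
There are exact sequences of bimodules
\begin{gather*}
0\to W(L,J)\to W(L,J')\to L\otimes_OQ\to0,\\
0\to W(\widetilde L,J)\to W(\widetilde L,J')\to\widetilde L\otimes_OQ\to0 .
\end{gather*}
By induction, the two middle terms lie in $\mathcal W$. So does $W(\widetilde L,J)$, because $\widetilde L$ is an iterated extension of objects of $\Log(S\setminus\{i\})$. Hence $\widetilde L\otimes_OQ\in\mathcal W$.

The elements of $O_{J'}/O_J$ are series in negative powers of $t_i$. On the step of radius $\lambda$, multiplication by $t_i$ has norm at most $\lambda<1$. The left action of $O$ on $Q$ therefore extends to $\mathcal S$. By continuity, the extended action satisfies the Leibniz rule and commutes with the right action of $A$.

Thus \ref{tube} gives a right $A$-linear isomorphism of LB-spaces $\widetilde L\otimes_OQ\cong L\otimes_OQ$. It commutes with $O$ and with the logarithmic derivations. It therefore commutes with the $D^I_\nu$, and by continuity with $A^\#$. So $L\otimes_OQ\in\mathcal W$, and the first sequence gives $W(L,J)\in\mathcal W$.
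\end{proof}

\subsection{Coherence and duality}

\begin{theo}\label{local}
Let $L\in\Log(I)$. Let $\M\in\Dcoh(\X)$ be such that $\M\to(\hdag Z)\M$ is an isomorphism.
\begin{enumerate}
\item The complex $L(\hdag Z)\ot\M$ belongs to $\Dcoh(\X)$.
\item Let $\Hn$ be a strictly full triangulated subcategory of $\Dcoh(\X)$. Suppose that it contains $L'(\hdag Z_J)\ot\DD\M$ for all $J\subset I$ and all $L'\in\Log(J)$. Then it contains $\DD(L(\hdag Z)\ot\M)$.
\end{enumerate}
\end{theo}

\begin{proof}
\emph{Step 1: passage to modules.}
By Theorems A and B and the finiteness of the homological dimension (\cite[\S3.6]{Ber96}, \cite[\S4.4]{Ber00}), the functor $\mathbb R\Gamma(\X,\varinjlim-)$ identifies $\Dcoh(\X)$ with the category of perfect complexes over the abstract ring $A$.

Let $\G\in\Dcoh(\X)$ and $L'\in\Log(J)$. Then $L'(\hdag Z_J)\ot\G$ is coherent over $\widehat\D^{(\bullet)}_\X(Z_J)$, and its limit is $L'\otimes_O(\hdag Z_J)\varinjlim\G$. Indeed, since $\G$ is perfect we may take $\G=\widehat\D_\X^{(\bullet)}$. That case follows from \cite[2.2.2]{Car15} and from transposition at each level. By the criterion in \ref{formal}, we may now work with the limits.

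Represent $\M$ by a bounded complex $M_A$ of finitely generated projective $A$-modules, and put $M=B\otimes_AM_A$. By hypothesis $M_A\to M$ is a quasi-isomorphism. By \ref{LB}, it is also one in $\Mod(A)$. By \eqref{transp}, the terms of $L\otimes_OM$ are finitely generated projective $B$-modules.

\emph{Step 2: two formulas.}
For an $(A^\#,A)$-bimodule $W$ and for $R\in\Mod(A)$, put
\[\Psi_W(R)=\RHom_{A^\#}(M,W\otimes_A^{\mathbb L}R).\]
We compute the tensor product by resolving $R$ by direct sums of modules $A\otimes V$ with $V\in\Ban$. By \ref{LB}, a short exact sequence in $W$ gives a distinguished triangle. Lemma \ref{restriction} and the adjunction of \ref{bimod} give, naturally in $R$,
\begin{equation}\label{psi1}
\RHom_A(L\otimes_OM,R)\cong\RHom_{A^\#}(L\otimes_OM,R)\cong\Psi_{W(L^\vee,\emptyset)}(R).
\end{equation}
If $W$ is non-logarithmic, then $W\otimes^{\mathbb L}_AR$ is a complex of $A$-modules. In that case \ref{restriction} gives
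\begin{equation}\label{psi2}
\Psi_W(R)\cong\RHom_A(M_A,W\otimes^{\mathbb L}_AR).
\end{equation}

\emph{Step 3: finite presentation.}
The functors $(\hdag Z)$ and $L\otimes_O-$ are exact on coherent modules. To prove the first assertion, we may therefore assume that $\M$ is a module and that $M_A$ is a projective resolution. Then $L\otimes_OM$ resolves a module $N$, which is the cokernel in $\LH$ of a $B$-linear map $B^a\to B^q$.

Let $\mathcal W$ be the class of bimodules $W$ for which $\Psi_W$ commutes with direct sums. Since $M_A$ is perfect, \eqref{psi2} shows that $\mathcal W$ contains the non-logarithmic bimodules. By \ref{devissage} and \eqref{psi1}, all the functors $\mathrm{Ext}^j_A(N,-)$ commute with direct sums. The exact sequence $0\to\bigoplus R_n\to\bigoplus R_n\to\varinjlim R_n\to0$ then shows that they commute with colimits of sequences.

Let $O^-\subset O_I$ be the space of series in $t_1^{-1},\dots,t_r^{-1}$ with coefficients in $K$. The inclusions between its steps are compact. The map $O\otimes O^-\to O_I$ is onto, and hence so is $A\otimes O^-\to B$. The kernel of $A\otimes(O^-)^q\to N$ is the image of the LB-space $(A\otimes(O^-)^q)\times_{B^q}B^a$. So \ref{finite} applies, and $N$ has a finite presentation over $A$ in $\LH$.

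\emph{Step 4: return to sheaves.}
Let $\mathfrak U$ be an affine open subset of $\X$. Let $O_{\mathfrak U}$, $A_{\mathfrak U}$, $B_{\mathfrak U}$ be the analogues of $O$, $A$, $B$ on $\mathfrak U$. Ideals of affinoid algebras are closed. So $O_{\mathfrak U}\otimes_OO_I$, computed in $\LH$, is the union of the usual completed tensor products, namely $\Gamma(\mathfrak U,\OO_\X(\hdag Z)_\Q)$. As in \eqref{PBW} we get
\[A_{\mathfrak U}\otimes_AB=A_{\mathfrak U}\otimes_OO_I=\Delta\otimes(O_{\mathfrak U}\otimes_OO_I)=B_{\mathfrak U}.\]
Hence $A_{\mathfrak U}\otimes_AN=B_{\mathfrak U}\otimes_BN$. Since $N$ has finite presentations over both $A$ and $B$, evaluation at $K$ gives the same equality for the algebraic tensor products with $N(K)$. Therefore the map
\[\D^\dagger_{\X,\Q}\otimes_AN(K)\to\D^\dagger_\X(\hdag Z)_\Q\otimes_BN(K)=L\otimes_O\varinjlim\M\]
is an isomorphism. Its source is coherent, which proves the first assertion.

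\emph{Step 5: duality.}
We return to a general complex $\M$ and take $R=A$. The complex $\Psi_W(A)=\RHom_{A^\#}(M,W)$ lies in the derived category of abstract right $A$-modules. We identify right and left modules by means of $dt_1\wedge\dots\wedge dt_d$.

Let $\mathcal W$ be the class of $W$ for which $\Psi_W(A)$ is perfect and corresponds to an object of $\Hn$. It satisfies the two-out-of-three condition of \ref{devissage}. Put $M_A^*=\Hom_A(M_A,A)$. For $L'\in\Log(J)$, the isomorphisms \eqref{psi2} and \eqref{transp} give
\[\Psi_{W(L',J)}(A)\cong M_A^*\otimes_A(L'\otimes_OB_J)\cong(M_A^*\otimes_AB_J)\otimes_OL'.\]
By Step 1 this corresponds, up to a shift, to $L'(\hdag Z_J)\ot\DD\M$, which lies in $\Hn$. So $W(L^\vee,\emptyset)\in\mathcal W$ by \ref{devissage}.

By the first assertion and \ref{LB}, the complex $L\otimes_OM$ is quasi-isomorphic in $\Mod(A)$ to a bounded complex of finitely generated projective modules representing $L(\hdag Z)\ot\M$. By \eqref{psi1}, the complex $\Psi_{W(L^\vee,\emptyset)}(A)$ therefore corresponds, up to a shift, to $\DD(L(\hdag Z)\ot\M)$.
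\end{proof}

\section{Coherence and exponents on a curve}

\subsection{Kummer isocrystals}

\begin{vide}\label{kummer}
An element $\gamma\in\Z_p$ is \emph{non-Liouville} if $v(\gamma-m)=o(|m|_\infty)$ for $m\in\Z$ and $|m|_\infty\to\infty$. Algebraic numbers are non-Liouville. We call $\beta\in\Z_p$ \emph{admissible} if every element of $\Z\beta$ is non-Liouville.

Let $K_\beta$ be the overconvergent isocrystal $(\OO,d+\beta\,dt/t)$ on $\mathbb G_m$, and put $\KK_\beta=\spe_+K_\beta\in\Dqc(\widehat{\mathbb P}^1_\V)$. Caro and Tsuzuki prove that the isocrystal induced by a convergent log-isocrystal is overholonomic when the group generated by the exponents contains no Liouville number \cite[2.3.13]{CT12}. So for admissible $\beta$, the module $\KK_\beta$ is overholonomic after every base change.
\end{vide}

\begin{lemm}\label{dioph}
Let $\alpha\in\Z_p\setminus\Q$ and let $e\geq1$ be an integer. There exist an admissible $\beta$ and an element $\gamma\in\alpha+e\beta+\Z$ such that $v(\gamma-m)\geq m$ for infinitely many positive integers $m$.
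\end{lemm}

\begin{proof}
Let $\mu$ be the Haar probability measure on $\Z_p$. For $1\leq n\leq j$ and $m\in\Z$, put
\[\Omega_j(n,m)=\{\gamma\in\Z_p:\ v(n\gamma-n\alpha-m)\geq|m|_\infty/j\}.\]
This set is empty or a ball, and its measure is at most $np^{-|m|_\infty/j}$. We construct balls $\Z_p=U_1\supset U_2\supset\cdots$, positive integers $N_1<N_2<\cdots$ and integers $g_j\geq j$ such that:
\begin{enumerate}
\item[(a)] the measures of the $\Omega_j(n,m)$, for $n\leq j$ and $|m|_\infty\geq N_j$, have sum at most $\mu(U_j)/2$;
\item[(b)] $U_{j+1}$ is disjoint from $\Omega_j(n,m)$ for $n\leq j$ and $N_j\leq|m|_\infty<N_{j+1}$;
\item[(c)] $v(\gamma-g_j)\geq g_j$ for all $\gamma\in U_{j+1}$.
\end{enumerate}
Choose $N_1$ large enough for (a). Suppose $U_j$ and $N_j$ are given, and put $\delta=\mu(U_j)/(8j)$. For a large power $H$ of $p$ we shall take
\[N_{j+1}=2(j+1)H,\qquad U_{j+1}=g_j+p^H\Z_p,\qquad g_j\in U_j,\quad j\leq g_j<H.\]
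Then (c) holds. The sum in (a) for $j+1$ is $O(p^{-2H})$, so (a) holds for large $H$. It remains to arrange (b).

The ball $U_j$ contains $H\mu(U_j)$ integers of $[0,H)$. A ball $\Omega$ meets at most $1+H\mu(\Omega)$ classes modulo $H$. So the conditions in (b) with $|m|_\infty\leq\delta H$ exclude at most $2j\delta H+H\mu(U_j)/2=\frac34H\mu(U_j)$ values of $g_j$. For each large $H$, choose a value $g_j\geq j$ which is not excluded.

Suppose that (b) fails for some $(n,m)$ with $\delta H<|m|_\infty<N_{j+1}$. Then the integer $m_H=(j!/n)(ng_j-m)$ satisfies
\[|m_H|_\infty\leq j!\,(3j+2)H,\qquad v(j!\,\alpha-m_H)\geq\delta H/j.\]
Suppose this happens for all large $H$. The integer $m_{pH}-m_H$ has size $O(H)$ and valuation at least $\delta H/j$, so it vanishes for large $H$. Then $j!\,\alpha\in\Z$, which is false. So (b) holds for arbitrarily large $H$, and the construction continues.

Let $\gamma\in\bigcap_jU_j$. By (b), the number $\gamma-\alpha$ is admissible. By (c), the number $\gamma$ has the required approximations. Choose $c\in\Z$ such that $\beta=(\gamma-\alpha+c)/e$ lies in $\Z_p$. Then $e\beta$ is admissible. So is $\beta$, since $v(n\beta-m)\leq v(ne\beta-em)$.
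\end{proof}

\subsection{A necessary condition for coherence}

\begin{vide}\label{curve}
Let $\CC=\mathrm{Spf}\,R$ be an affine formal curve. Let $t\in R$ be a coordinate whose zero locus on $C$ is a single rational point $x$, and put $\theta=t\partial_t$. Let $E$ be an isocrystal of rank $n$ on $(C\setminus x,C)$. It is given by a bundle with connection on $\{|t|\geq\lambda\}$, for $\lambda$ close to $1$. Let $M_\lambda$ be its module of sections, so that $M=\bigcup_\lambda M_\lambda=\Gamma(\CC,\spe_*E)$.

The bundle is free on closed annuli, so it extends to $\CC_K$ by gluing. The ring $R_x[1/p]$ is principal. After shrinking $\CC$ around $x$, we may therefore fix a basis $e_1,\dots,e_n$ of $M_\lambda$. A section $y$ on an annulus in $]x[$ then has an expansion $\sum_i y_it^i$ with $y_i\in K^n$. We put $|y|_\rho=\max_i|y_i|\rho^i$.

We say that $E$ is \emph{regular} at $x$ if it satisfies the Robba condition on some annulus $\lambda_*<|t|<1$. Assume this, and let $\rho\in(\lambda_*,1)$. The bounds of Dwork and Robba \cite{DR80} say that $\binom\theta s$ has operator norm $O(s^{n-1})$ for $|\cdot|_\rho$. A locally analytic function $f(z)=\sum_s a_s\binom zs$ on $\Z_p$ thus acts by $f(\theta)=\sum_s a_s\binom\theta s$. If $f$ is analytic of norm at most $1$ on each closed disc of radius $p^{-h}$ centred in $\Z_p$, then $|a_s|\leq|\lfloor s/p^h\rfloor!|$ by \cite{Ami64}.

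Let $\Pi_{h,a}$ be the projector given by the characteristic function of $a+p^h\Z_p$. Apply the two bounds to the product of this function with $((z-a)/p^h)^N$. For all $h,N\geq0$ we get
\begin{equation}\label{projector}
|\Pi_{h,a}(\theta-a)^N|_\rho\leq C_\rho\,p^{(n-N)h},
\end{equation}
where $C_\rho$ does not depend on $h$, $a$ or $N$.
\end{vide}

\begin{vide}\label{exponent}
We say that $\gamma\in\Z_p$ \emph{occurs} in $E$ if there are nonzero sections $v_h$, for $h\geq1$, on an annulus $\lambda_*<|t|<1$, such that
\[\Pi_{h,\gamma}v_h=v_h,\qquad \log|v_h|_\rho=O(h)\quad\text{for each }\rho\in(\lambda_*,1).\]
This does not depend on the basis. If $\gamma$ occurs in $E$, then every element of $\gamma+\beta+\Z$ occurs in $E\otimes t^*K_\beta$.

We recall the construction of the exponent of Christol and Mebkhout \cite{CM97}, following \cite[\S13.5]{Ked22} and \cite[\S1.4]{Shi11}. Fix $\rho_0\in(\lambda_*,1)$. There exist $\alpha_1,\dots,\alpha_n\in\Z_p$ such that
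\[|\det(\Pi_{h,\alpha_1}e_1,\dots,\Pi_{h,\alpha_n}e_n)|_{\rho_0}\geq1\quad\text{for all }h,\]
and such a tuple is an \emph{exponent} of $E$. Each $\alpha_i$ occurs in $E$, with $v_h=\Pi_{h,\alpha_i}e_i$. Indeed, \eqref{projector} gives the upper bound at every radius. The determinant then gives the lower bound at $\rho_0$. The convexity of $\log|v_h|_\rho$ in $\log\rho$ gives it at the other radii.
\end{vide}

\begin{prop}\label{necessary}
Suppose that $E$ is regular at $x$ and that $\spe_*E$ is coherent over $\D^\dagger_{\CC,\Q}$. If $\gamma$ occurs in $E$, then $v(\gamma-m)<m$ for all large positive integers $m$.
\end{prop}

\begin{proof}
Put $A=\Gamma(\CC,\D^\dagger_{\CC,\Q})$. Choose $\lambda_0>\lambda_*$ such that $M_{\lambda_0}$ generates $M$ over $A$. We have $A=R[1/p]+\partial_tA$, so $M=M_{\lambda_0}+\partial_tM$. Multiplying by $t$ and iterating gives $M=M_{\lambda_0}+\theta^NM$ for every $N$.

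Fix $\lambda_1\in(\lambda_0,1)$. By \ref{LB}, for each $N$ there is a radius $\sigma\in[\lambda_1,1)$ such that every $y\in M_{\lambda_1}$ can be written
\begin{equation}\label{decomp}
y=y'+\theta^Nz,\qquad y'\in M_{\lambda_0},\quad z\in M_\sigma,\quad \|y'\|,\|z\|\leq C\|y\|.
\end{equation}
Here and below, $C$ denotes constants which may depend on $N$, but not on $y$, $h$ or $m$.

Let $v_h$ be as in \ref{exponent}. Choose an index $i_h$ at which the maximum defining $|v_h|_{\lambda_1}$ is attained. Comparing with one radius on each side of $\lambda_1$, we find a constant $c$ such that, for all $h\geq1$,
\[|i_h|_\infty\leq ch,\qquad|(v_h)_{i_h}|\geq p^{-ch},\qquad|v_h|_{\lambda_1}\leq p^{ch}.\]

Suppose that $v(\gamma-m)\geq m$ for arbitrarily large $m$. Fix an integer $q>c$. For such an $m$, put $h=\lfloor m/q\rfloor$ and $w=t^{-m}v_h$. Since $\gamma\equiv m\pmod{p^h}$, we have $\Pi_{h,0}w=w$. Also $|w|_{\lambda_1}\leq\Lambda:=\lambda_1^{-m}p^{ch}$.

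Write $w=w^-+w^+$, where $w^-$ collects the negative powers of $t$. Then $w^-$ is an element of $M_{\lambda_1}$ of norm at most $\Lambda$, and $|w^+|_{\lambda_0}\leq\Lambda$. Applying \eqref{decomp} to $w^-$ gives $w=u+\theta^Nz$, with $|u|_{\lambda_0}\leq C\Lambda$ and $|z|_\sigma\leq C\Lambda$. Hence
\[w=\Pi_{h,0}u+\Pi_{h,0}\theta^Nz .\]
Take the coefficient of index $i_h-m$, which is a negative integer. We use \eqref{projector} at the radius $\lambda_0$ for the first term, and at the radius $\sigma$ for the second. This gives
\[p^{-ch}\leq C\Lambda\,p^{nh}\max\bigl(\lambda_0^{\,m-ch},\,p^{-Nh}\bigr).\]
So there is a constant $c'$, independent of $q$ and $N$, such that
\[1\leq C\,p^{c'h}\max\bigl((\lambda_0/\lambda_1)^m,\ p^{-Nh}\lambda_1^{-m}\bigr).\]
Choose first $q$ with $p^{c'}(\lambda_0/\lambda_1)^q<1$, and then $N$ with $p^{c'-N}\lambda_1^{-q}<1$. Since $qh\leq m<q(h+1)$, the right side tends to $0$ as $m\to\infty$. This is a contradiction.
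\end{proof}

The bad behaviour of Kummer isocrystals with a Liouville exponent is classical (see \cite{Ber90}). The point of the next statement is that both factors are overholonomic.

\begin{coro}\label{counter}
There exist $\alpha,\beta\in\Z_p$ such that $\KK_\alpha$ and $\KK_\beta$ are overholonomic after every base change, while $\KK_\alpha\ot\KK_\beta$ is not coherent.
\end{coro}

\begin{proof}
Let $\alpha\in\Z_p$ be algebraic and irrational. It is admissible. Take $\beta$ and $\gamma$ from \ref{dioph}, with $e=1$. Then $\gamma$ occurs in $K_{\alpha+\beta}$ at the origin. By \ref{necessary}, the module $\KK_\alpha\ot\KK_\beta=\KK_{\alpha+\beta}$ is not coherent.
\end{proof}

\section{Stability under tensor products}

\subsection{Potential unipotence is sufficient}

The reductions in the next lemma are modelled on those of \cite{CT12} and \cite[\S3.2]{Car15}.

\begin{lemm}\label{reduction}
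Fix $n\geq0$. Assume that $L(\hdag Z)\ot\G\in\Cn_n$ for all $d$ and $r$, all $L\in\Log(I)$ and all $\G\in\Hn_n(\widehat{\mathbb A}^d_\V)$. Then $\E\ot\G\in\Cn_n(\PP)$ for every $\PP$, every potentially unipotent $\E$ on $\PP$ and every $\G\in\Hn_n(\PP)$.
\end{lemm}

\begin{proof}
We use \eqref{formulas} and \ref{stab} throughout, and we omit shifts.

\emph{Case 1: $\E=\spe_+E$, where $E$ is log-extendable on $(P\setminus D,P)$.}
It suffices to work near a closed point $x$, and we may assume that the components $D_1,\dots,D_r$ of $D$ pass through $x$. By \cite[Theorem 2]{Ked05}, after shrinking $\PP$ around $x$ there is a finite \'etale map $P\to\mathbb A^d_k$ sending $D_i$ into $\{t_i=0\}$. Lift it to $g\colon\PP\to\widehat{\mathbb A}^d_\V$. The divisors $g^{-1}(Z)$ and $D$ agree near $x$, so we may replace $\E$ by $(\hdag g^{-1}(Z))\E$.

Then $g_+\E=L(\hdag Z)$, where $L$ is the direct image of the log-isocrystal. The operators $D^I_\nu$ and the residues are unchanged by this direct image, so $L\in\Log(I)$. By assumption, $g_+\E\ot g_+\G\in\Cn_n$. Since $g$ is finite \'etale, $\E$ and $\G$ are direct summands of $g^!g_+\E$ and $g^!g_+\G$. So $\E\ot\G$ is a direct summand of $g^!(g_+\E\ot g_+\G)$, which lies in $\Cn_n$.

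\emph{Case 2: $\E=\spe_+E$, where $X\subset P$ is smooth and $E$ is log-extendable on $(Y,X)$.}
Locally, $X$ lifts to a closed immersion $u\colon\X\to\PP$. Then $\E=u_+\E'$ with $\E'$ as in Case 1, and $\E\ot\G=u_+(\E'\ot u^!\G)$ lies in $\Cn_n$.

\emph{General case.}
We may assume that $\PP$ is affine, and we use induction on the dimension of the support of $\E$. The localization and truncation triangles reduce us to $\E=\spe_+E$, where $E$ is potentially unipotent on $(Y,X)$. By \ref{pu-stab} and the induction hypothesis, it suffices to show that $\RG_{U}(\E\ot\G)\in\Cn_n$ for one dense open subset $U$ of $Y$.

Let $a\colon\widetilde X\to X$ be an alteration as in \ref{def-pu}. Embed $\widetilde X$ as a closed subvariety of a projective space $f\colon\widehat{\mathbb P}^N_\PP\to\PP$. Choose $U$ so that $\widetilde U=a^{-1}(U)\to U$ is a finite universal homeomorphism followed by a finite \'etale covering. Then $\RG_{U}\OO_\PP$ is a direct summand of $f_+\RG_{\widetilde U}f^!\OO_\PP$. This follows from invariance under universal homeomorphisms and from the finite \'etale trace \cite[\S1.3]{AC18}. That reference uses Frobenius structures. They are available here, because the coefficients are constant and the affine $\PP$ comes by base change from the Witt ring of $k$.

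Tensoring with $\E\ot\G$, we see that $\RG_{U}(\E\ot\G)$ is a direct summand of
\[f_+\RG_{\widetilde U}f^!(\E\ot\G)\cong f_+\bigl(\spe_+(a^*E)\ot\RG_{\widetilde U}f^!\G\bigr).\]
Since $\RG_{\widetilde U}f^!\G\in\Hn_n$, Case 2 shows that this complex lies in $\Cn_n$.
\end{proof}

\begin{theo}\label{main}
Let $\E\in\Dqc(\PP)$ be potentially unipotent, for instance an overholonomic $F$-complex. For every $n\geq0$ and every $\G\in\Hn_n(\PP)$, we have $\E\ot\G\in\Hn_n(\PP)$. In particular, $\E\ot-$ preserves overcoherence and overholonomicity. It also preserves overcoherence after every base change, and overholonomicity after every base change.
\end{theo}

\begin{proof}
We use induction on $n$, for all $\PP$ and $\E$ at once. We first check the hypothesis of \ref{reduction}. Let $\G\in\Hn_n(\widehat{\mathbb A}^d_\V)$ and $L\in\Log(I)$, and put $\M=(\hdag Z)\G$. The complex $\M$ is coherent. By the first part of \ref{local}, so is $L(\hdag Z)\ot\G=L(\hdag Z)\ot\M$. This is the hypothesis for $n=0$.

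If $n\geq1$, then $\DD\M\in\Hn_{n-1}$ by the definition of $\Hn_n$. By induction, $L'(\hdag Z_J)\ot\DD\M\in\Hn_{n-1}$ for all $J$ and all $L'\in\Log(J)$. The second part of \ref{local}, with $\Hn=\Hn_{n-1}$, gives $L(\hdag Z)\ot\G\in\Cn_n$.

Now let $\PP$, $\E$ and $\G$ be as in the statement. Let $f\colon\PP'\to\PP$ be smooth and let $T$ be a divisor of $P'$. Up to a shift,
\[(\hdag T)f^!(\E\ot\G)\cong f^!\E\ot(\hdag T)f^!\G.\]
The first factor is potentially unipotent and the second lies in $\Hn_n$. So this complex lies in $\Cn_n$, by \ref{reduction}. Moreover $\E\ot\G\in\Hn_{n-1}$. For $n\geq1$ this holds by induction, and for $n=0$ it is the case $f=\mathrm{id}$, $T=\emptyset$ just proved. Hence $\E\ot\G\in\Hn_n$. The last assertion follows because potential unipotence is stable under base change.
\end{proof}

\begin{coro}
Let $n\geq0$.
\begin{enumerate}
\item If $\E$ is potentially unipotent on $\PP$ and $\G\in\Hn_n(\PP')$, then their external tensor product lies in $\Hn_n(\PP\times\PP')$.
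\item Let $(\PP,T,X,Y)$ be a frame with $Y$ smooth, connected and dense in $X$. Let $E\neq0$ be a potentially unipotent isocrystal on $(Y,X)$, and let $\G\in\Dqc(\PP)$. Then $\spe_+E\ot\G\in\Hn_n$ if and only if $\RG_Y\G\in\Hn_n$.
\end{enumerate}
\end{coro}

\begin{proof}
For the first assertion, apply \ref{main} to the inverse images on $\PP\times\PP'$. For the second, we have $\spe_+E\ot\G=\spe_+E\ot\RG_Y\G$, which gives one implication. Conversely, the constant isocrystal is a direct summand of $E^\vee\otimes E$. So, up to a shift, $\RG_Y\G$ is a direct summand of $\spe_+(E^\vee)\ot(\spe_+E\ot\G)$. We apply \ref{main} to $\spe_+(E^\vee)$.
\end{proof}

\subsection{Potential unipotence is necessary}

For a base change $\V\to\V'$, we denote by $\PP'$ and $\E'$ the objects deduced from $\PP$ and $\E$. Consider the following condition on $\E\in\Dqc(\PP)$.
\begin{quote}
$(\ast)$ For every base change $\V\to\V'$, and every $\G$ on $\PP'$ which is overholonomic after every base change, the complex $\E'\ot\G$ is overcoherent.
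\end{quote}
Taking $\G=\OO_{\PP'}$ shows that such an $\E$ is overcoherent after every base change. It is therefore d\'evissable, by \ref{isoc}.

\begin{prop}\label{curves}
Suppose that $\E$ satisfies $(\ast)$. Let $E$ be a constituent of $\E$, on a stratum with frame $(\PP,T,X,Y)$. Let $\V'$ be a base change with residue field $k'$, and let $(\CC,x,t)$ be a curve over $\V'$ as in \ref{curve}. Let $c\colon C\to X_{k'}$ be a morphism with $c^{-1}(T_{k'})=\{x\}$. If $c^*E$ is regular at $x$, then the entries of its exponent are rational.
\end{prop}

\begin{proof}
Let $g$ be an equation of $T_{k'}$ on an affine neighbourhood $U$ of $c(x)$ in $P'$. Shrink $C$ so that it maps into $U$, and lift $c$ to a morphism $\CC\to\PP'$. Write $g\circ c=t^eu$, where $e\geq1$ and $u$ is a unit.

Suppose that an entry $\alpha$ of the exponent is irrational, and take $\beta$ and $\gamma$ from \ref{dioph}. Let $\Gamma\subset P'\times\mathbb P^1$ be the graph of $g\colon U\to\mathbb A^1$, and put
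\[\G=\mathrm{pr}_{1+}\,\RG_\Gamma\,\mathrm{pr}_2^!\,\KK_\beta .\]
By \ref{kummer} and \ref{stab}, this complex is overholonomic after every base change. Over $U$, it is the extraordinary inverse image of $\KK_\beta$ by a lifting of $g$.

By $(\ast)$, the complex $c^!\RG_{Y_{k'}}(\E'\ot\G)$ is coherent. Inverse image and tensor product are exact on isocrystals. So, by \ref{isoc}, one of its cohomology modules is $\spe_*(c^*E\otimes(g\circ c)^*K_\beta)$, and this module is coherent.

For a lifting $\tilde u$ of $u$, the series $(\tilde u/\tilde u(0))^\beta$ converges on the open disc $]x[$. Hence $(g\circ c)^*K_\beta\cong t^*K_{e\beta}$ on the annulus. By \ref{exponent}, the number $\gamma$ occurs in $c^*E\otimes(g\circ c)^*K_\beta$. This contradicts \ref{necessary}.
\end{proof}

\begin{vide}\label{generic}
Let $X_1$ be smooth, let $X_1\setminus Y_1$ be a strict normal crossing divisor, and let $E$ be an isocrystal on $(Y_1,X_1)$. Near the generic point of a boundary component $D$, choose an affine lifting of $X_1$ with coordinates $t_1,\dots,t_d$, such that $D$ lifts to $\{t_1=0\}=\mathrm{Spf}\,R_0$. Complete $R_0$ at the generic point of $D$, and embed the result in a complete discrete valuation ring $\V'$ with perfect residue field. Let $\tau_i\in\V'$ be the image of $t_i$.

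The equations $t_i=\tau_i$, for $i\geq2$, define a formal curve over $\V'$. It is transversal to $D$ at the point given by $R_0\to\V'$. We call it the \emph{generic transversal} of $D$. The restriction of $E$ to its annulus is the generic differential module of $E$ along $D$. One says that $E$ is regular along $D$ if this module satisfies the Robba condition. We use two results, neither of which requires a Frobenius structure.
\begin{enumerate}
\item[(a)] (Kedlaya \cite[Theorem 3.1.3]{Ked25}.) Let $E$ be an overconvergent isocrystal on a smooth connected variety $Y$. After shrinking $Y$, there are an alteration $Y_1\to Y$ and a smooth compactification $X_1$ of $Y_1$, with strict normal crossing boundary, such that the inverse image of $E$ is regular along every boundary component.
\item[(b)] (Christol--Mebkhout, Kedlaya, Shiho; see \cite[\S1.5]{Shi11}.) Let $N$ be prime to $p$. Suppose that $E$ is regular along every boundary component, with exponents in $\frac1N\Z$. Then $E$ has $\Sigma$-unipotent monodromy, for $\Sigma=\{0,\frac1N,\dots,\frac{N-1}N\}$. In particular, on any coordinate chart, $E$ acquires unipotent monodromy after extracting $N$-th roots of the equations of the boundary components.
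\end{enumerate}
\end{vide}

\begin{theo}\label{converse}
Let $\E\in\Dqc(\PP)$ have proper support, that is, $\RG_S\E\cong\E$ for a closed subvariety $S\subset P$ which is proper over $k$. The following conditions are equivalent.
\begin{enumerate}
\item The complex $\E$ is potentially unipotent.
\item For every base change, the functor $\E'\ot-$ preserves overcoherence on $\PP'$.
\item For every base change, the functor $\E'\ot-$ preserves overholonomicity on $\PP'$.
\item The complex $\E$ satisfies $(\ast)$.
\end{enumerate}
\end{theo}

\begin{proof}
By \ref{main}, the first condition implies the second and the third. Each of these implies the fourth.

Assume $(\ast)$. Let $E\neq0$ be a constituent of $\E$ on a connected stratum $Y$. The closure $X$ of $Y$ is proper, so $E$ is an overconvergent isocrystal on $Y$. Condition $(\ast)$ is inherited by $\RG_{S'}\E$ for every closed subvariety $S'$. By noetherian induction, it therefore suffices to show that $E$ is potentially unipotent after shrinking $Y$.

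Take $Y_1\subset X_1$ as in \ref{generic}(a). We may assume that $Y=X\setminus T$ for a divisor $T$ of $P$. Let $(\CC,x)$ be the generic transversal of a boundary component of $X_1$, shrunk so that it meets the boundary only at $x$. Since $X$ is proper, the map $C\setminus x\to Y_{k'}$ extends to $c\colon C\to X_{k'}$. Since $Y_1\to Y$ is proper, $c(x)\notin Y_{k'}$. By \ref{curves}, the exponents along this component are rational. They lie in $\Z_p$, so the exponents along all the components have a common denominator $N$ prime to $p$.

Cover $X_1$ by finitely many coordinate charts $U_j$. Let $U'_j\to U_j$ be a connected component of the covering obtained by extracting $N$-th roots of the boundary equations. It is finite over $U_j$ and smooth, with strict normal crossing boundary. By \ref{generic}(b) and \cite[6.4.5]{Ked07}, the inverse image of $E$ on $U'_j$ is log-extendable.

By \cite{dJ96}, there is a smooth projective alteration $\widetilde X$ of $X$, with strict normal crossing boundary, which maps to $X_1$ and whose function field contains those of the $U'_j$. Since $\widetilde X$ is normal, its part above $U_j$ maps to $U'_j$. So the inverse image of $E$ is log-extendable locally on $\widetilde X$. It then has unipotent monodromy, and it is log-extendable on $\widetilde X$ by \cite[6.4.5]{Ked07}.
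\end{proof}

\begin{rema}\label{final-remark}
The properness of the support is imposed because \ref{generic}(a) concerns isocrystals which are overconvergent along a full compactification. That result is used only in the last implication of \ref{converse}. For an arbitrary support, combine \ref{curves} with the local monodromy theorem without Frobenius structure \cite[Theorem 22.1.4]{Ked22}. It follows that the constituents of a complex satisfying $(\ast)$ have quasi-unipotent local monodromy along every curve, over every base change.
\end{rema}

\end{document}
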